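# Onset and Barrier Height of Feedback-Induced Bistability in a Levitated Nanoparticle: A Sum-Rule Treatment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strong parametric feedback has been predicted to split the position distribution of a levitated nanoparticle into two peaks. The prediction rests on a truncated Fokker-Planck equation, treated numerically and by adiabatic elimination. In this article we prove that the splitting occurs above an explicit, finite feedback strength λ. For the truncated equation without gas friction, λ > 2.8 suffices at small gain, and we give a closed-form threshold for every gain below 1/15. For steady states of the untruncated quantum equation, an exact sum rule gives the threshold λ² > 11, with explicit corrections. We also derive the overdamped distribution for both equations, which corrects the exponent and peak positions of the earlier formula. Finally, we show for the truncated equation that the barrier between the peaks is ½ ln λ plus a constant, in a regime where adiabatic elimination makes it infinite.

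## I. INTRODUCTION

Optical trapping [1] can isolate a single nanoparticle in vacuum, and modulating the trap in response to the measured motion cools the particle [2]. This parametric feedback acts as a friction proportional to the squared displacement. When it is weak, the steady state is known and its position distribution has one peak [3].

Starting from the master equation of Ref. [4], Ge, Rodenburg and Bhattacharya [5] predicted that strong feedback produces two peaks. They dropped the higher derivatives from the Fokker-Planck (FP) equation for the Wigner function, solved the remainder numerically, and obtained a formula by eliminating the momentum. That formula cannot locate the onset at finite damping and, as they noted, overestimates the barrier.

General results on position-dependent friction do not settle these questions. The correct overdamped reduction is well known [6] and has been proved for strictly positive friction [7]. Xie and Zhang [8] recently established convergence of steady states, assuming that the momentum relaxes at every position and that all moments are finite. Both assumptions fail here, because the feedback friction vanishes at the trap center and backaction creates power-law tails. Vanishing friction has been treated by regularization [9], friction of the form γ₀ + γ₁x² was studied in Ref. [10], and a quantum small-mass limit was derived in Ref. [11]. We know of no proof of the splitting at finite damping and no asymptotic law for the barrier.

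In this article we supply both. Combining stationary moment equations with positivity is an established method [12]. We add Khinchin's representation of unimodal distributions [13], which turns moment relations into statements about shape. The results for the truncated equation are unconditional. For the untruncated equation we assume, as Ref. [5] does, that a steady state with the necessary moments exists.

Section II derives the sum rules and the quantum threshold. Section III obtains a lower threshold, valid at larger gains, for the truncated equation. Section IV treats the overdamped distribution and the barrier, and Section V concludes.

## II. THE FP EQUATION

In oscillator units, $[\hat x,\hat p]=i$, the master equation used in Ref. [5] is

$$
\begin{aligned}
\dot\varrho={}&-\tfrac{i\omega_z}{2}[\hat x^2+\hat p^2,\varrho]-D_0[\hat x,[\hat x,\varrho]]-D_q[\hat p,[\hat p,\varrho]]\\
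&-i[\gamma_g\hat x+4\gamma_f\hat x^3,\{\hat p,\varrho\}]-8\Gamma_f[\hat x^3,[\hat x^3,\varrho]].
\end{aligned}\tag{1}
$$

Here $\omega_z$ is the trap frequency, $\gamma_g$ the gas damping, and $D_q$ the position diffusion. The momentum diffusion due to light and gas is $D_0=A_t+A_p+D_p$. The feedback damping $\gamma_f$ and backaction $\Gamma_f$ define the gain $G=\Gamma_f/\gamma_f$.

We measure $x$ and $p$ in units of $\ell=(D_0/24\gamma_f)^{1/4}$ and time in units of $1/\omega_z$. Five parameters remain:

$$
\lambda=\frac1\varepsilon=\frac{\sqrt{24\gamma_fD_0}}{\omega_z},\quad \kappa=3G,\quad \sigma=\frac{2\gamma_g}{\lambda\omega_z},\quad \delta=\frac{24\gamma_fD_q}{\omega_z^2},\quad h=\frac1{\ell^2}.\tag{2}
$$

Averages over a stationary Wigner function $W$ obey $\langle L\Psi\rangle=0$, where $L$ is the adjoint of the sixth-order FP operator:

$$
\begin{gathered}
L=p\partial_x-x\partial_p+\varepsilon\delta\,\partial_x^2-\lambda p(\sigma\partial_p+\Lambda)+\lambda(\partial_p^2+\kappa\Lambda^2),\\
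\Lambda=x^2\partial_p-\tfrac{h^2}{12}\partial_p^3 .
\end{gathered}\tag{3}
$$

The truncated equation of Ref. [5] is the case $h=0$. It describes a diffusion process with friction $\lambda\gamma$ and momentum diffusion $\lambda D$, where

$$\gamma(x)=\sigma+x^2,\qquad D(x)=1+\kappa x^4 .$$

We write $\rho(x)=\int W\,dp$ and $\mu_n=\langle x^n\rangle$. The effective damping of Ref. [5] is $\gamma_{\rm eff}=\lambda\mu_2$.

For $h=0$ we construct the steady state in Section III A. For $h>0$, a steady state means a parity-symmetric density operator for which the averages below converge and $\langle L\Psi\rangle=0$ holds for the test functions used.

We retain $\delta$ because it can make the evolution completely positive. If $\sigma=0$ and $16\kappa\delta\ge\lambda^2h^2$, Eq. (1) has Lindblad form, with one jump operator combining $\hat x^3$ and $i\hat p$.

### A. Steady-state identities

Take $\Psi=\int f\,dx$, $fp$, $fp^2$ and $p^4$, with $f=f(x)$. This gives, respectively,

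$$\langle fp\rangle=-\varepsilon\delta\langle f'\rangle,\tag{4}$$

$$\langle f'p^2\rangle=\langle xf-\delta(\gamma f)'+\varepsilon^2\delta^2f'''\rangle,\tag{5}$$

$$\langle f'p^3\rangle=2\lambda\langle f(\gamma p^2-D)\rangle+2\langle xfp\rangle-\varepsilon\delta\langle f''p^2\rangle,\tag{6}$$

$$\langle\gamma p^4\rangle=3\langle Dp^2\rangle-\varepsilon\langle xp^3\rangle+h^2\left(\tfrac12\langle p^2\rangle-\kappa\mu_2\right).\tag{7}$$

For smooth real $w(x)$ with $w^2\le\gamma$ we also have

$$\left\langle wp^3+\tfrac{h^2}{4}w''p\right\rangle^2\le\langle p^2\rangle\,\langle\gamma p^4+h^2p^2\rangle.\tag{8}$$

This is the Cauchy-Schwarz inequality. For $h>0$, the first and last averaged functions are the Weyl symbols of the Hermitian part of $\hat p\,w\,\hat p^2$ and of $\hat p^2\gamma\hat p^2$.

These relations bound the moments uniformly. Let $\lambda\ge1$ and $h\le1$, and let $(\sigma,\kappa,\delta)$ lie in a compact set on which $5\kappa+7\delta<1$. Equations (5)–(7) give $\langle p^2\rangle\le\mu_2$, $\langle\gamma p^4\rangle=O(1+\mu_6)$, and

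$$\varepsilon\langle xp^3\rangle=\tfrac15(1-5\kappa-7\delta)\mu_6+O(1+\mu_4).$$

By Eq. (8) with $w=x$ and Hölder's inequality, both $\langle xp^3\rangle$ and $\mu_4$ are $O((1+\mu_6)^{2/3})$. Therefore

$$\mu_6,\quad\langle p^2\rangle,\quad\langle\gamma p^4\rangle=O(1).\tag{9}$$

We will also use the Liénard variable

$$y=F(x)+\varepsilon p,\qquad F(x)=\sigma x+x^3/3 .$$

Put $b=1-2\delta$ and $E=D+\delta\gamma^2$. For $h=0$ the friction cancels against free streaming, leaving

$$\lambda L\Phi(y)=-b\,x\,\Phi'(y)+E\,\Phi''(y).\tag{10}$$

### B. Sum rules and the onset of bistability

We now take the low-pressure limit $\sigma=0$ and keep every other term. Choosing $\Psi=y^2$ and $\Psi=y^4$ in the full operator (3) gives

$$
b\langle xy\rangle=\langle E\rangle,\qquad
b\langle xy^3\rangle=3\langle Ey^2\rangle+h^2\varepsilon\left(\tfrac12\langle py\rangle-\kappa\varepsilon\mu_2\right).
$$

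Equations (4)–(6) determine every mixed moment that occurs:

$$
\begin{gathered}
\langle x^np\rangle=-n\varepsilon\delta\mu_{n-1},\qquad \langle p^2\rangle=(1-3\delta)\mu_2,\\
\langle x^4p^2\rangle=\tfrac15(1-7\delta)\mu_6+12\varepsilon^2\delta^2\mu_2,\\
\varepsilon\langle xp^3\rangle=\langle x^4p^2\rangle-\kappa\mu_6-[1+\varepsilon^2\delta(4-3\delta)]\mu_2 .
\end{gathered}
$$

Substitution leaves two exact relations for the position distribution alone. With $u=1-3\kappa-5\delta$, they are

$$u\mu_4=3(1+b\delta\varepsilon^2),\tag{11}$$

$$(1-9\kappa-11\delta)\mu_{10}-9\mu_6=27\varepsilon^2(a_2\mu_2-a_6\mu_6),\tag{12}$$

where

$$
\begin{aligned}
a_2&=4-17\delta+\delta\varepsilon^2[b(4-3\delta)-12\delta(2-3\kappa-7\delta)]+h^2(\tfrac12-\kappa-2\delta),\\
a_6&=\tfrac15(2-3\kappa-7\delta)(1-7\delta)-b(\kappa+\tfrac73\delta)+14\delta(\kappa+\delta).
\end{aligned}
$$

Equation (11) is essentially the energy balance used in Ref. [5]. Equation (12) supplies the additional information that constrains the shape.

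We call an even density *single-peaked* if it is nonincreasing in $|x|$, and *split* otherwise. A continuous split density has a pair of local maxima away from the origin.

By Khinchin's theorem [13], a single-peaked density is a mixture of uniform densities on intervals $[-Z,Z]$. Denote the average over $Z$ by a bar, so that $(n+1)\mu_n=\overline{Z^n}$ for even $n$, and put $K=\overline{Z^4}=5\mu_4$. Since $\overline{Z^{n+4}}\ge K\,\overline{Z^n}$, a single peak requires

$$\mu_{10}\ge\frac{7K}{11}\mu_6,\qquad \mu_2\le\frac{7}{3K}\mu_6 .\tag{13}$$

Suppose that $\lambda\ge1$ and $108\kappa+110\delta<1$. Then

$$K\ge 15/u,\qquad a_2\le4+h^2/2,\qquad 45a_6\ge18-72\kappa-294\delta .$$

By Eq. (13), the left side of Eq. (12), divided by $\mu_6$, is at least

$$\frac{105(1-9\kappa-11\delta)}{11u}-9=\frac{6(1-108\kappa-110\delta)}{11u}.$$

The right side, divided by $\mu_6$, is at most

$$\tfrac35\varepsilon^2\left[7u(4+h^2/2)-45a_6\right]\le6\varepsilon^2\left(1+16\delta+\tfrac7{20}h^2\right).$$

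Since $u\le1$, these bounds are incompatible for large enough $\lambda$. We have proved that *for $\sigma=0$, every steady state of the untruncated equation has a split position distribution if*

$$\boxed{\lambda^2(1-108\kappa-110\delta)>11\left(1+16\delta+\tfrac7{20}h^2\right).}\tag{14}$$

For small $\kappa$, $\delta$ and $h$, this reads $24\gamma_fD_0>11\omega_z^2$. The only positivity used is $\rho\ge0$, so the Wigner function may be negative.

The high-phonon-number example of Ref. [5] has $\lambda^2\approx49.5$, $\kappa\approx2.5\times10^{-5}$ and $h\approx2.8\times10^{-6}$, taking the trap frequency and temperature from Fig. 6 of that work. Neglecting its gas friction ($\sigma\approx0.004$), it satisfies Eq. (14). It still does so if $\delta$ is raised to $10^{-6}$, which puts Eq. (1) in Lindblad form.

## III. TRUNCATED EQUATION

Equation (14) requires $G<1/324$. At larger gains the high moments become sensitive to the backaction tails, so we replace them by a localized test function.

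### A. Existence of the steady state

Let $h=0$ and $5\kappa+7\delta<1$, and put $\Omega=x^6+x^2p^4+p^4$. At infinity, $|x|^i|p|^j=o(\Omega)$ whenever $i+j<6$ and $j<4$. In this subsection $c$ and $C$ are positive constants that may depend on all parameters.

For $\Phi=(1+y^2)^{4/3}$, Eq. (10) gives

$$\lambda L\Phi\le\tfrac83(1+y^2)^{1/3}\left[-bxy+\tfrac53E\right].$$

The bracket is at most $-cx^4+C(1+|xp|)$, because its quartic coefficient is $-(1-5\kappa-7\delta)/3$. The factor $(1+y^2)^{1/3}$ lies between $cx^2-C|p|^{2/3}$ and $C(1+x^2+|p|^{2/3})$. Together with Young's inequality, this yields

$$
\begin{aligned}
L\Phi&\le-cx^6+o(\Omega),\\
Lp^4&\le-3\lambda x^2p^4+Cx^6+o(\Omega),\\
L(-xp^3)&\le-p^4+C(x^6+x^2p^4)+o(\Omega).
\end{aligned}
$$

For $1\gg c_1\gg c_2>0$, the function $V=\Phi+c_1p^4-c_2xp^3$ tends to infinity and satisfies $LV\le C-c\Omega$.

The fields $\partial_p$ and $[\partial_p,p\partial_x]$ span the plane, so Hörmander's condition holds [14]. The process is controllable because $D>0$. The Lyapunov criterion [15] then gives a unique stationary density $W$. It is smooth and parity symmetric, and $\langle\Omega\rangle<\infty$.

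All averages in the identities needed from here on are dominated by $\langle1+\Omega\rangle$. For $h=0$, those identities and Eq. (9) therefore follow from compactly supported test functions by dominated convergence.

### B. Finite damping

Set $\sigma=\delta=h=0$ and $\kappa<1/5$. We bound the ratio

$$m=\langle x^2p^4\rangle/\mu_2$$

from above, and then show that a single peak forces it to grow as $\lambda^2$.

#### 1. The upper bound

Put $t=\varepsilon\langle xp^3\rangle$. Equations (5)–(7) give

$$t=\tfrac15(1-5\kappa)\mu_6-\mu_2,\qquad m\mu_2=3\mu_2+\tfrac35\kappa\mu_6-t,$$

and Eq. (8) gives $|t|\le\varepsilon\mu_2\sqrt m$. Eliminating $\mu_6$, we find

$$1-5\kappa\le\frac{3(1-4\kappa)}{m}+\frac{|1-8\kappa|}{\lambda\sqrt m}.\tag{15}$$

#### 2. The lower bound

Define

$$R^4=\frac{15}{2(1+2\kappa)},\qquad S^3=\sqrt3\,R^3,\qquad x_0^6=(2\sqrt3-3)R^6 .$$

We use an odd function $f$ and an even function $\chi$, given for $x\ge0$ by

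| | $0\le x<R$ | $R<x<S$ | $x>S$ |
|---|---|---|---|
| $f$ | $x^3$ | $x^3-S^3$ | $0$ |
| $\chi$ | $x_0^6-x^6$ | $-(S^3-x^3)^2$ | $0$ |

They have three properties.

(i) The function $\chi$ is continuous, and $\chi'=-6x^2f$. The jumps of $f$ are downward, so $f'\le3x^2$ as a distribution.

(ii) For $x\ge0$, the integral $\int_0^x sf(s)\,ds$ first rises and then falls to $S^3(5R^2-3S^2)/10>0$. Equation (5) therefore gives $\langle xfp^2\rangle\ge0$.

(iii) For $x\ge0$, the function $B(x)=\int_0^xs^2\chi(s)\,ds$ rises until $x_0$ and then falls to

$$B(S)=\tfrac13R^9\left[2\sqrt3-3-\tfrac13-\tfrac13(\sqrt3-1)^3\right]=0 .$$

Thus $B\ge0$ for $x\ge0$.

The test function $fp^3$, together with Eq. (4), gives

$$\langle f'p^4\rangle=3\langle xfp^2\rangle+3\lambda\langle x^2fp^3\rangle .$$

We apply this to a smoothed $f$ and remove the smoothing. Using $W\ge0$, properties (i) and (ii), and Eqs. (5) and (6), we obtain

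$$\langle x^2p^4\rangle\ge-\frac\lambda6\langle\chi'p^3\rangle=\frac{\lambda^2}{3}\langle g\rangle,\qquad g=D\chi-xB.\tag{16}$$

For a single-peaked density, $\langle g\rangle=\overline{I(Z)/Z}$, where $I(z)=\int_0^zg\,dx$. Integration by parts gives

$$
\begin{aligned}
A\equiv I(\infty)&=\int_0^S\chi\left[1+(\kappa+\tfrac12)x^4\right]dx\\
&=\frac{3\sqrt3}{14}(7-3^{5/3})R^7-\frac{3\sqrt3}{440}(3^{7/3}-11)(1+2\kappa)R^{11}\\
&=3.623\ldots\times(1+2\kappa)^{-7/4}.
\end{aligned}
$$

For $x\ge x_0$ we have $\chi\le0$ and $B\ge0$, so $g\le0$. Hence $I(z)\ge A$ for $z\ge x_0$.

For $z\le x_0$ we use $D\chi\ge\chi$ and $B\le x_0^6x^3/3$. Since $x_0^6=9.53\ldots\times(1+2\kappa)^{-3/2}$, we have $x_0^4<4.5$ and

$$\frac{I(z)}{z}\ge x_0^6\left(\frac67-\frac{x_0^4}{15}\right)>\frac{x_0^6}{2}>A .$$

Equation (11) fixes $K=15/(1-3\kappa)$. For every $z>0$ we now have

$$\frac{I(z)}z\ge A\min(1,z^{-1})\ge AK^{-1/4}\left(\frac54-\frac{z^4}{4K}\right).$$

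The last step uses the tangent to $z^{-1}$, regarded as a convex function of $z^4$, and the fact that $\frac54K^{-1/4}<1$.

Averaging over $Z$ gives $\langle g\rangle\ge AK^{-1/4}$. Also $\mu_2=\overline{Z^2}/3\le\sqrt K/3$. By Eq. (16), a single peak therefore requires

$$m\ge\lambda^2AK^{-3/4}\ge\frac{\lambda^2}{C_\kappa},\qquad C_\kappa=2.11\,\frac{(1+2\kappa)^{7/4}}{(1-3\kappa)^{3/4}}.\tag{17}$$

#### 3. The threshold

Inserting Eq. (17) into Eq. (15) proves that *for $\sigma=\delta=0$ and $G<1/15$, the position distribution of the truncated equation is split whenever*

$$\boxed{\lambda^2>\lambda_c^2=\frac{3(1-4\kappa)C_\kappa+|1-8\kappa|\sqrt{C_\kappa}}{1-5\kappa}.}\tag{18}$$

The trap modulation is $M=\gamma_f\langle n\rangle/\omega_z$ [4], where $\langle n\rangle$ is the phonon number. It obeys $M\le\lambda\sqrt{\mu_4}/24$, so for gains up to $1/18$ the threshold lies within the allowed range $M\le1$:

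| Gain $G$ | $\lambda_c$ is below | $M$ at threshold is below |
|---|---|---|
| $0$ | 2.80 | 21% |
| $1/27$ | 3.97 | 36% |
| $1/18$ | 6.34 | 65% |

The principal example of Ref. [5], its Fig. 6, has $G=1/27$ and $\lambda\approx4.71$. It is covered once its values $\sigma\approx5\times10^{-7}$ and $\delta\approx2\times10^{-16}$ are neglected.

The threshold is stable under the omitted terms. *For fixed $\kappa<1/5$ and $\lambda>\lambda_c$, every steady state of Eq. (3) with sufficiently small $\sigma$, $\delta$ and $h$ is split.*

Otherwise there would be single-peaked steady states with $(\sigma,\delta,h)\to0$. By Eq. (9), a subsequence of their Wigner functions converges to a probability measure, and the position marginals converge with it [16]. The limit satisfies $\langle L\Psi\rangle=0$ at $\sigma=\delta=h=0$ for all smooth, compactly supported $\Psi$. Such a measure is invariant [17], so it is the unique steady state of Section III A. Weak limits preserve single-peakedness, which contradicts Eq. (18).

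## IV. OVERDAMPED LIMIT

### A. The position distribution

Fix $\sigma\ge0$, $\kappa$ and $\delta$ with $5\kappa+7\delta<1$, and let $\lambda\to\infty$. The parameter $h$ may vary in $[0,1]$, so both equations are included.

For smooth, compactly supported $\phi$, use Eq. (6) with $f=\phi'(F)$ and Eq. (5) with $f=\phi(F)$. This gives

$$\langle bx\,\phi(F)-E\,\phi'(F)\rangle=\frac\varepsilon2\langle\gamma\,\phi''(F)\,p^3\rangle+O(\varepsilon^2).$$

The right side is $O(\varepsilon)$ by Eqs. (4), (8) and (9), because $[\gamma\phi''(F)]^2\le C\gamma$. No positive lower bound on the friction is needed.

By Eq. (9) the position distributions are tight. Any limit $\nu$, written in the coordinate $F$, satisfies $\partial_F(E\nu)=-bx\nu$ as a distribution. This linear first-order equation has continuous coefficients and a unique normalized solution. Hence *the position distribution converges weakly, together with all moments of order below six, to*

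$$\boxed{\rho_\infty(x)=\mathcal N\,\frac{\gamma(x)}{E(x)}\exp\left[-b\int_0^x\frac{s\,\gamma(s)}{E(s)}\,ds\right],}\tag{19}$$

*whatever the values of $h$.*

For $\delta=0$, Eq. (19) has the familiar form for a medium with local temperature $T(x)=D/\gamma$ [6]. Explicitly,

$$\rho_\infty=\frac{\mathcal N(\sigma+x^2)}{(1+\kappa x^4)^{1+1/(4\kappa)}}\exp\left[-\frac{\sigma\arctan(\sqrt\kappa\,x^2)}{2\sqrt\kappa}\right],\tag{20}$$

with $\kappa=0$ understood as a limit. The formula of Ref. [5] has the exponent $\frac12+\frac1{4\kappa}$ instead. It was obtained by setting $\dot p=0$ and reading the resulting noise in the Stratonovich sense, and for $G>0$ it is not the limit of the FP equation.

Differentiating Eq. (19) gives

$$\frac{\rho_\infty'}{\rho_\infty}=\frac{x\,[2(1+\kappa\sigma^2)-(1+2\kappa)\gamma^2]}{\gamma E}.$$

The limit therefore has exactly two peaks if $\sigma^2<2$, that is, if $\gamma_g^2<12\gamma_fD_0$, and one peak otherwise. The two peaks lie at

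$$x_\pm^2=\sqrt{\frac{2(1+\kappa\sigma^2)}{1+2\kappa}}-\sigma.\tag{21}$$

At $\sigma=0$ this gives $x_\pm^4=2/(1+2\kappa)$, whereas Ref. [5] quotes $1/(1-3\kappa)$. The two values happen to be close at the gain simulated there. At small gain the positions differ by a factor $2^{1/4}$.

For $\sigma=\delta=0$ the phonon number obeys

$$\frac{\langle n\rangle+\frac12}{\ell^2}=\mu_2\to\frac{\Gamma(\frac54)\,\Gamma(\frac1{4\kappa}-\frac14)}{\sqrt\kappa\;\Gamma(\frac34)\,\Gamma(\frac1{4\kappa}+\frac14)}.$$

At the parameters of Fig. 6 of Ref. [5], this limit gives $\langle n\rangle\approx88$. That work reports 84 numerically, and 65 and 75 from its two analytical estimates.

### B. The barrier

Following Ref. [5], we define the dimensionless nonequilibrium potential $U=-\ln\rho$. Set $\sigma=\delta=h=0$ and $\kappa<1/5$. Both Eq. (20) and the earlier formula then give $U(0)=\infty$. The true value is set by inertia near the center, which we resolve by rescaling.

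Equation (5) and Fatou's lemma give, for every $x$,

$$\int p^2W(x,p)\,dp\le\Pi(x)\equiv\int_x^\infty s\rho(s)\,ds\le C,\tag{22}$$

with $C$ independent of $\lambda\ge1$. By Section IV A, $\Pi$ converges uniformly to

$$T\rho_\infty=\mathcal N(1+\kappa x^4)^{-1/(4\kappa)} .$$

We will use the following compactness argument twice. Suppose that rescaled stationary densities $w_\lambda(\xi,v)$ have bounded mass on compact sets and satisfy $\int v^2w_\lambda\,dv\le C$. Suppose also that the coefficients of their generators converge locally, with all derivatives, to those of a nonexplosive Kramers process with positive noise.

Hörmander's interior estimates [14] then give a locally uniformly convergent subsequence. The marginals in $\xi$ converge locally uniformly as well, because the region $|v|>v_0$ contributes at most $C/v_0^2$.

By Fatou's lemma the limit is subinvariant for the limiting process. An irreducible recurrent Markov chain has only one subinvariant measure up to a constant factor, and that measure is invariant [18]. The limit is therefore determined up to a factor whenever the limiting process, sampled at integer times, is recurrent.

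#### 1. The peaks

Let $x_\lambda\to x_*\ne0$, and put $w_\lambda(\xi,v)=W(x_\lambda+\xi/\lambda,v)$. To bound the local mass, take smooth, compactly supported functions $\theta(\xi)\ge0$ and $q(v)$, with $q=v^2$ on $[-1,1]$. For large $\lambda$,

$$\varepsilon L(\theta q)\ge\theta-Cv^2\,\mathbf 1_{\operatorname{supp}\theta}.$$

Stationarity and Eq. (22) then bound $\iint\theta w_\lambda$.

The limiting generator is $v\partial_\xi-x_*^2v\partial_v+D(x_*)\partial_v^2$. Its Gaussian transition density decays as $t^{-1/2}$ on compact sets, so the process is recurrent. Every limit of $w_\lambda$ is therefore uniform in $\xi$ and Maxwellian in $v$, with variance $T(x_*)$.

Equation (22) and Fatou's lemma now give $\limsup\rho(x_\lambda)\le\rho_\infty(x_*)$. Combining this with weak convergence, we find

$$\max_J\rho\to\rho_\infty(x_+)\tag{23}$$

for any compact interval $J\subset(0,\infty)$ with $x_+$ in its interior.

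#### 2. The center

Put $x=\lambda^{-1/4}\xi$, $p=\lambda^{1/4}v$ and $w_\lambda=\lambda^{3/4}W$. Equation (22) again gives $\int v^2w_\lambda\,dv\le C$, and

$$\lambda^{-1/2}L=L_0+\varepsilon(\kappa\xi^4\partial_v^2-\xi\partial_v),\qquad L_0=v\partial_\xi-\xi^2v\partial_v+\partial_v^2 .$$

Let $Y=\lambda^{3/4}y=v+\xi^3/3$. For smooth, compactly supported $\zeta$, apply Eq. (10) with $\Phi'(y)=\int_{-\infty}^Y\zeta$. This gives

$$\iint D\,\zeta(Y)\,w_\lambda\,d\xi\,dv=\left\langle x\int_{-\infty}^Y\zeta\right\rangle\to\mathcal N\int\zeta .\tag{24}$$

The limit follows from $y-x^3/3\to0$ in mean square and $\int_0^\infty x\rho_\infty\,dx=\mathcal N$.

Equation (24) bounds the local mass. It also fixes the normalization of any limit. Indeed, on the support of $\zeta(Y)$ we have $|v|\ge|\xi|^3/6$ for large $|\xi|$. The region $|\xi|>\Xi$ thus contributes at most $C\int_\Xi^\infty(1+\xi^4)\xi^{-6}d\xi$, uniformly in $\lambda$. Every limit therefore has constant density $\mathcal N$ in the variable $Y$.

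Under $L_0$, the variable $Y$ is a Brownian motion and $\dot\xi=Y-\xi^3/3$, so the process does not explode. If $|Y|\le1$ throughout a time interval $[n,n+1]$, the cubic term brings $\xi$ into a fixed bounded set from any starting point. This happens for infinitely many $n$ with probability one, so the process is recurrent.

It follows that $L_0$ has a unique invariant density $w_0$ with unit density in $Y$. By Bony's maximum principle [19], a zero of $w_0$ would propagate along all controlled trajectories and make it vanish identically. Hence $w_0>0$. Writing $\Theta(\xi)=\int w_0\,dv$, we obtain the locally uniform limit

$$\lambda^{1/2}\rho(\lambda^{-1/4}\xi)\to\mathcal N\,\Theta(\xi).\tag{25}$$

The profile $\Theta$ is finite, strictly positive, and independent of all parameters.

Equations (23) and (25) show that *the barrier $\Delta U=U(0)-\min_JU$ obeys*

$$\boxed{\Delta U=\frac12\ln\lambda+\ln\frac{x_+^2}{(1+\kappa x_+^4)^{1+1/(4\kappa)}}-\ln\Theta(0)+o(1),}\tag{26}$$

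*where $x_+^4=2/(1+2\kappa)$.*

The dip is thus filled in over a width $\lambda^{-1/4}$, and the peak-to-center contrast grows as $\sqrt\lambda$. Equation (26) gives the dependence on feedback strength and gain up to one universal number, $\Theta(0)$, which we have not evaluated.

## V. CONCLUSION

We have proved that parametric feedback splits the position distribution of a levitated nanoparticle above explicit, finite thresholds. Equation (18) applies to the truncated equation for every gain below 1/15. Equation (14) applies to the full quantum equation, assuming that a steady state with the required moments exists. We have also derived the overdamped distribution of both equations and shown that, in the truncated model without gas friction, the barrier grows logarithmically.

The thresholds are sufficient conditions. They do not locate the exact transition or exclude additional peaks at finite $\lambda$. The results of Section IV are asymptotic, whereas the bound on trap modulation restricts experiments to $\gamma_{\rm eff}\lesssim24$. The thresholds tabulated in Section III lie within that range and could be tested with a position histogram.
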